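\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator\Ai{Ai}

\begin{document}

\title{The Exact Parameter Space of the Gauss Hypergeometric Covariance Kernel: its Boundary, Convexity and Asymptotic Behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives necessary and sufficient conditions for the Gauss hypergeometric kernel to be a covariance in the $d$-dimensional Euclidean space. Equivalently, it determines all the positive parameters for which ${}_1F_2(\alpha;\beta,\gamma;-z)$ is nonnegative for $z\geq 0$. Apart from two known linear constraints, the only condition is that this function be nonnegative at its first critical point. For fixed $\alpha$, the admissible pairs $(\beta,\gamma)$ form a region bounded by a segment and two analytic arcs. This region is shown to be convex, which proves a conjecture of Kadankova, Simon and Wang. The asymptotic behavior of the arcs is also obtained: the smallest admissible value of $\beta-\alpha$ decays exponentially in $\gamma$, whereas the previously known conditions require it to be at least of order $1/\gamma$. Consequences are drawn for the generalized Wendland kernel and for multivariate kernels.
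\end{abstract}

\section{Introduction}

Kriging, simulation and likelihood inference for large spatial data sets become much cheaper when the covariance has a compact support, because the matrices involved are sparse \citep{chiles, furrer}. The parameters of such a covariance must be fitted within a set that guarantees positive semidefiniteness. If this set is only partly known, valid models are discarded, and the largest space dimension in which a model can be used is uncertain.

The Gauss hypergeometric kernel of \citet{emery} unifies the spherical, Askey and generalized Wendland models and has the Mat\'ern model as a limit. Its spectral density is a rescaled version of ${}_1F_2(\alpha;\beta,\gamma;-z)$. Building on \citet{ccy}, Emery and Alegr\'ia proved its validity in $\mathbb{R}^d$ when $\alpha>\frac d2$ and
\begin{equation}
\label{old}
2(\beta-\alpha)(\gamma-\alpha)\geq\alpha, \qquad \beta+\gamma\geq 3\alpha+\tfrac12 .
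\end{equation}
The second inequality is necessary \citep{choyun}. \citet{bevilacqua} accordingly observed that \eqref{old} is sharp when $|\gamma-\beta|\leq\alpha-\frac12$, and left the remaining range open, including a part of the generalized Wendland family.

The underlying positivity problem has a long history. For $\gamma=\alpha+1$ it is the Askey--Szeg\H{o} problem on integrals of Bessel functions, solved by \citet{makai} and \citet{askeysteinig} in terms of a transcendental curve. \citet{castillo} recently proved that this curve is convex, as conjectured by \citet{askey}. For general parameters, the sums of squares method \citep{gasper, choyun, ccy} leads to \eqref{old} and leaves two infinite regions of the $(\beta,\gamma)$-plane undecided. \citet{ksw} showed that, for fixed $\alpha$, the positivity region is delimited by a continuous monotone function, without identifying it, and conjectured that the region is convex.

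This paper determines the positivity region for all values of the parameters and proves this conjecture. The arguments rest on the third-order differential equation of ${}_1F_2$ and do not use the first inequality in \eqref{old}, which is recovered along the way. Section \ref{univariate} presents the results for the univariate kernel, Section \ref{multivariate} applies them to multivariate kernels, and Section \ref{conclusions} concludes. Technical lemmas are gathered in Appendix \ref{appA} and proofs in Appendix \ref{appB}.

\section{Validity of the univariate kernel}
\label{univariate}

\subsection{Notation}

For $\alpha,\beta,\gamma>0$, with $(x)_k=\Gamma(x+k)/\Gamma(x)$, put
\begin{equation*}
F(z)=F(z;\alpha,\beta,\gamma)={}_1F_2(\alpha;\beta,\gamma;-z)=\sum_{k=0}^{+\infty}\frac{(\alpha)_k}{(\beta)_k(\gamma)_k}\frac{(-z)^k}{k!}.
\end{equation*}
Let $\mathcal{Q}_\alpha$ be the set of pairs $(\beta,\gamma)$ such that $F\geq0$ on $[0,+\infty[$. It is symmetric in $\beta$ and $\gamma$. We write
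\begin{equation*}
\beta_0=\min\{2\alpha,\alpha+\tfrac12\},\qquad \gamma_0=\max\{2\alpha,\alpha+\tfrac12\},
\end{equation*}
and denote by $j_{\nu,1}$ the first positive zero of the Bessel function $J_\nu$.

\subsection{Kernel and spectral density}

Let $a>0$ and $\alpha,\beta,\gamma>\frac d2$, with $c=\beta+\gamma-\alpha-\frac d2>0$. The Gauss hypergeometric kernel is zero for $\|\boldsymbol h\|\geq a$ and, for $\|\boldsymbol h\|<a$, is given by
\begin{equation}
\label{kernel}
G_d(\boldsymbol h;a,\alpha,\beta,\gamma)=\frac{\Gamma(\beta-\frac d2)\Gamma(\gamma-\frac d2)}{\Gamma(c)\Gamma(\alpha-\frac d2)}\Big(1-\frac{\|\boldsymbol h\|^2}{a^2}\Big)^{c-1}{}_2F_1\Big(\beta-\alpha,\gamma-\alpha;c;1-\frac{\|\boldsymbol h\|^2}{a^2}\Big).
\end{equation}
It is integrable, and is continuous and equal to $1$ at the origin. Its Fourier transform is \citep{emery}
\begin{equation}
\label{spectral}
\widetilde G_d(\boldsymbol u;a,\alpha,\beta,\gamma)=\frac{\pi^{\frac d2}a^d\,\Gamma(\alpha)\Gamma(\beta-\frac d2)\Gamma(\gamma-\frac d2)}{\Gamma(\alpha-\frac d2)\Gamma(\beta)\Gamma(\gamma)}\,F\big((\pi a\|\boldsymbol u\|)^2\big),\quad \boldsymbol u\in\mathbb{R}^d.
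\end{equation}
This formula holds on the whole range just stated, as is seen by expanding the Hankel transform in powers of $\|\boldsymbol u\|^2$ and integrating each term with formula 7.512.4 of \citet{grad}.

\subsection{Parameter space}

\begin{theorem}[Parameter space]
\label{thm1}
Let $\alpha,\beta,\gamma>0$. Then $(\beta,\gamma)\in\mathcal{Q}_\alpha$ if, and only if, the following three conditions hold:
\begin{itemize}
\item[(i)] $\beta>\alpha$ and $\gamma>\alpha$;
\item[(ii)] $\beta+\gamma\geq3\alpha+\frac12$;
\item[(iii)] either $F'$ has no positive zero, or $F(z_1)\geq0$ at the smallest positive zero $z_1$ of $F'$.
\end{itemize}
Condition (iii) can be replaced by
\begin{itemize}
\item[(iii$'$)] $F\geq0$ on $[0,j_{\nu,1}^2]$, where $\nu\geq0$ and $3\nu^2=(\beta-1)^2-(\beta-1)(\gamma-1)+(\gamma-1)^2$.
\end{itemize}
The kernel \eqref{kernel} is a valid covariance in $\mathbb{R}^d$ if, and only if, these conditions hold.
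\end{theorem}

Since $F'(z)=-\frac{\alpha}{\beta\gamma}F(z;\alpha+1,\beta+1,\gamma+1)$, Condition (iii) involves one zero and one value of ${}_1F_2$ functions. Condition (iii$'$) confines the search to an explicit bounded interval. The next theorem describes the region so obtained.

\begin{theorem}[Boundary of the parameter space]
\label{thm2}
For each $\alpha>0$ there is a real-analytic function $B:[\gamma_0,+\infty[\,\to\,]\alpha,\beta_0]$, with $B(\gamma_0)=\beta_0$, such that a pair with $\beta\leq\gamma$ belongs to $\mathcal{Q}_\alpha$ if, and only if,
\begin{equation*}
\beta\geq\begin{cases}3\alpha+\frac12-\gamma&\text{for }\gamma\leq\gamma_0,\\ B(\gamma)&\text{for }\gamma\geq\gamma_0.\end{cases}
\end{equation*}
At such a pair, $F$ is positive on $[0,+\infty[$ unless $\gamma\geq\gamma_0$ and $\beta=B(\gamma)$. For $\gamma>\gamma_0$ and $\beta=B(\gamma)$:
\begin{itemize}
\item $F$ has exactly one positive zero $z_0=z_0(\gamma)$, which is double, and $F'<0$ on $[0,z_0[$;
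\item the slope of the boundary is
\begin{equation}
\label{slope}
B'(\gamma)=-\frac{I(\gamma)}{I(\beta)}\in\,]-1,0[,\qquad\text{where } I(s)=\int_0^1F(z_0u)\frac{u^{s-1}}{1-u}\,\textnormal{d}u;
\end{equation}
\item the boundary lies strictly between the line and the hyperbola in \eqref{old}:
\begin{equation}
\label{between}
3\alpha+\frac12-\gamma<B(\gamma)<\alpha+\frac{\alpha}{2(\gamma-\alpha)}.
\end{equation}
\end{itemize}
\end{theorem}

Thus, for $\gamma>\gamma_0$, $B(\gamma)$ is the only $\beta$ satisfying (i) and (ii) for which $F(z_1)=0$. The conditions \eqref{old} are sharp for no $\gamma>\gamma_0$.

\begin{remark}
The radial part of \eqref{kernel} does not change when $d$ is increased by $k$ and $\alpha,\beta,\gamma$ by $\frac k2$. It therefore defines a covariance in $\mathbb{R}^{d+k}$ exactly when $(\beta+\frac k2,\gamma+\frac k2)\in\mathcal{Q}_{\alpha+k/2}$. This identifies the largest dimension in which a given model can be used.
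\end{remark}

\subsection{Convexity}

\begin{theorem}[Convexity]
\label{thm3}
For every $\alpha>0$, one has $B''>0$ on $]\gamma_0,+\infty[$, and the set $\mathcal{Q}_\alpha$ is convex.
\end{theorem}

\begin{remark}
\citet{ksw} study the set of parameters, written $\mathcal{D}_{a,b}$ in their notation, for which a certain ratio of four gamma functions is the Mellin transform of a probability distribution. They show that it is a translate of $\mathcal{Q}_{a+b}$, so Theorem \ref{thm3} proves their conjecture that $\mathcal{D}_{a,b}$ is convex. The theorem of \citet{castillo} concerns a different section of the parameter space, in which $\alpha$ varies and $\gamma=\alpha+1$.
\end{remark}

\begin{remark}
For fixed smoothness $\alpha$, the shape parameters are thus fitted under a convex constraint. The convex hull of any valid pairs is valid, and each tangent given by \eqref{slope} yields a necessary linear condition.
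\end{remark}

\subsection{Examples}

\subsubsection{Generalized Wendland kernel}

This kernel corresponds to $\alpha=\frac{d+1}2+\kappa$, $\beta=\alpha+\frac\ell2$ and $\gamma=\beta+\frac12$. Its range of validity was unknown for $d=1$ and $-\frac12<\kappa<0$. In this case \citet{bevilacqua} ask whether the sufficient condition $\ell\geq\frac12(\sqrt{8\kappa+9}-1)$ is necessary. Here $\gamma-B(\gamma)$ increases from $\alpha-\frac12<\frac12$ to $+\infty$, so it equals $\frac12$ at a single point $\gamma^*>\gamma_0$. By Theorem \ref{thm2}, the kernel is valid if, and only if, $\ell\geq\ell^*=2(\gamma^*-\alpha)-1$. By \eqref{between},
\begin{equation*}
\kappa+1<\ell^*<\tfrac12\big(\sqrt{8\kappa+9}-1\big),
\end{equation*}
so the answer is negative for every $\kappa\in\,]-\frac12,0[$.

\subsubsection{Integrals of Bessel functions}

For $m>-1$, $r>-1$ and $s<m+1$, the integral $\int_0^x(x^2-t^2)^r\,t^{-s}J_m(t)\,\text{d}t$ is a positive multiple of $F(x^2/4)$, with $\alpha=\frac{m-s+1}2$, $\beta=m+1$ and $\gamma=\alpha+r+1$. Theorems \ref{thm1} and \ref{thm2} therefore decide its nonnegativity on $x>0$ in all cases. \citet{gasper} and \citet{ccy} gave sufficient conditions, and $r=0$ is the Askey--Szeg\H{o} problem.

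\subsection{Asymptotic behavior}

\begin{theorem}[Exponential decay of the boundary]
\label{thm4}
Let $-\omega=-2.338\ldots$ be the first zero of the Airy function $\Ai$. For fixed $\alpha>0$ and $\gamma\to+\infty$, one has $z_0(\gamma)\sim\gamma^2/4$ and
\begin{equation*}
B(\gamma)-\alpha\sim\frac{2^{1/6}\sqrt\pi\,\Ai'(-\omega)}{4^\alpha\,\Gamma(\alpha)}\;\gamma^{\alpha-\frac16}\Big(\frac2{\mathrm e}\Big)^{\gamma}\exp\Big(-\omega\,(\gamma/2)^{1/3}\Big).
\end{equation*}
\end{theorem}

As $\beta$ decreases to $\alpha$, the smallest admissible $\gamma$ is therefore equivalent to $|\log(\beta-\alpha)|/\log(\mathrm e/2)$, while \eqref{old} requires $\gamma-\alpha\geq\alpha/(2(\beta-\alpha))$.

\section{Multivariate kernels}
\label{multivariate}

The first multivariate construction of \citet{emery} mixes a univariate kernel whose parameters satisfy \eqref{old}. Their argument carries over to the whole of $\mathcal{Q}_\alpha$.

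\begin{theorem}[Multivariate sufficient conditions]
\label{thm5}
Let $a>0$, $\alpha>\frac d2$ and $(\beta,\gamma)\in\mathcal{Q}_\alpha$. The kernel $[\rho_{ij}G_d(\cdot;a,\alpha,\beta_{ij},\gamma_{ij})]_{i,j=1}^p$ is a valid matrix-valued covariance in $\mathbb{R}^d$ provided that:
\begin{itemize}
\item[(1)] $[\beta_{ij}]$ and $[\gamma_{ij}]$ are symmetric and conditionally negative semidefinite, with $\beta_{ij}>\beta$ and $\gamma_{ij}>\gamma$;
\item[(2)] $\Big[\frac{\rho_{ij}\Gamma(\beta_{ij}-d/2)\Gamma(\gamma_{ij}-d/2)}{\Gamma(\beta_{ij}-\beta)\Gamma(\gamma_{ij}-\gamma)}\Big]_{i,j=1}^p$ is symmetric and positive semidefinite.
\end{itemize}
\end{theorem}

\section{Concluding remarks}
\label{conclusions}

The univariate validity problem is now settled in every dimension. For fixed $\alpha$, the parameter space is a convex region bounded by a segment and two analytic arcs. They meet at the spherical kernel and its fractional mont\'ees and descentes, which are the only valid kernels whose radial spectral density has more than one zero. The arcs are defined by a transcendental equation, as in the Askey--Szeg\H{o} problem, and no closed form is claimed for them. The multivariate conditions of Theorem \ref{thm5} are only sufficient, and the exact multivariate parameter space remains to be found.

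\appendix
\section*{Appendices}

\section{Technical definitions and lemmas}
\label{appA}

The first lemma collects known facts. Parts (a) and (b) are due to \citet{choyun}; see also \citet[Theorem 1]{ksw}. Parts (c) and (d) are instances of formulae 16.11.8 and 16.5.2 of \citet{nist}.

\begin{lemma}
\label{known}
Let $\alpha,\beta,\gamma>0$, and let (i) and (ii) be as in Theorem \ref{thm1}.
\begin{itemize}
\item[(a)] If $F\geq0$ on $[0,+\infty[$, then (i) and (ii) hold.
\item[(b)] If (ii) holds and $\min\{\beta,\gamma\}\geq\beta_0$, then $F>0$ on $[0,+\infty[$, except when $\{\beta,\gamma\}=\{\beta_0,\gamma_0\}$. In that case $F(z)={}_0F_1(;\alpha+\frac12;-z/4)^2$.
\item[(c)] If (i) and (ii) hold and $\sigma=\beta+\gamma-\alpha-\frac12$, then $\sigma\geq2\alpha$ and, as $z\to+\infty$,
\begin{equation*}
\frac{F(z)}{\Gamma(\beta)\Gamma(\gamma)}=\frac{z^{-\alpha}}{\Gamma(\beta-\alpha)\Gamma(\gamma-\alpha)}+\frac{z^{-\sigma/2}}{\sqrt\pi\,\Gamma(\alpha)}\cos\Big(2\sqrt z-\frac{\pi\sigma}2\Big)+o(z^{-\alpha}).
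\end{equation*}
\item[(d)] For $\beta'>\beta$,
\begin{equation*}
F(z;\alpha,\beta',\gamma)=\frac{\Gamma(\beta')}{\Gamma(\beta)\Gamma(\beta'-\beta)}\int_0^1F(tz;\alpha,\beta,\gamma)\,t^{\beta-1}(1-t)^{\beta'-\beta-1}\,\textnormal{d}t.
\end{equation*}
In particular, if $(\beta,\gamma)\in\mathcal{Q}_\alpha$, increasing $\beta$ or $\gamma$ makes $F$ positive on $[0,+\infty[$.
\end{itemize}
\end{lemma}

Up to symmetry, the pairs that Lemma \ref{known} does not decide lie in the strip
\begin{equation*}
\Omega=\{(\beta,\gamma):\ \alpha<\beta<\beta_0,\ \ \beta+\gamma\geq3\alpha+\tfrac12\}.
\end{equation*}
Put $\theta=z\frac{\text{d}}{\text{d}z}$ and
\begin{equation*}
\lambda=\frac{\beta+\gamma-2}3,\qquad \mu=\frac{(2\gamma-\beta-1)(\gamma+1-2\beta)}9 .
\end{equation*}
Then $(\beta-1)(\gamma-1)=2\lambda^2-\mu$ and $\nu^2=\lambda^2+\mu$. The series of $F$ shows that $LF=0$, where
\begin{equation*}
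L=\theta(\theta+\beta-1)(\theta+\gamma-1)+z(\theta+\alpha)=\theta^3+3\lambda\theta^2+(z+2\lambda^2-\mu)\theta+\alpha z.
\end{equation*}
In particular, every positive zero of $F$ is simple or double. We use the quadratic form
\begin{equation*}
E=2F\,\theta^2F-(\theta F)^2+2\lambda F\,\theta F+(z-\mu)F^2,
\end{equation*}
of a type that is classical in the oscillation theory of third-order equations \citep{hanan}.

\begin{lemma}[First zero]
\label{firstzero}
Let $(\beta,\gamma)\in\Omega$, and suppose that $F$ has a smallest positive zero $\xi$. Then:
\begin{itemize}
\item[(a)] $E<0$ on $]0,\xi[$, and if $\xi$ is a double zero, $F$ has no other positive zero;
\item[(b)] $F'<0$ on $[0,\xi[$;
\item[(c)] $\xi\leq j_{\nu,1}^2$, with strict inequality if $\xi$ is a simple zero.
\end{itemize}
\end{lemma}

\begin{lemma}[Sign changes]
\label{signs}
In the setting of Lemma \ref{firstzero}, assume that $\xi$ is a double zero and let $0<\zeta\leq\xi$. Let $y$ be an entire function, real on $\mathbb{R}$ and not a multiple of $F$, with a zero of order at least $3$ at $\zeta$. If $(y/F)'$ changes sign $N$ times on $]0,\zeta[$, then $Ly$ changes sign at least $N+2$ times there. Moreover, $(y/F)'$ and $Ly$ have the same sign immediately to the left of $\zeta$.
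\end{lemma}

The next lemma is a variant of the generalized Rolle theorem of \citet{polya}.

\begin{lemma}
\label{rolle}
Let $u_0,\ldots,u_n$ be real-analytic on an open interval, and let $W_k$ be the Wronskian of $u_0,\ldots,u_k$. Suppose that $W_0,\ldots,W_{n-1}$ do not vanish, and that $W_n\not\equiv0$ does not change sign. If a nonzero linear combination of the $u_k$ has at least two distinct zeros, then it has at most $n$ zeros counted with multiplicity.
\end{lemma}

Finally, define the signed Hankel determinants
\begin{equation*}
H_n=(-1)^{n(n+1)/2}\det\big[\theta^{i+j+1}F\big]_{i,j=0}^{n-1}.
\end{equation*}

\begin{lemma}[Hankel determinants]
\label{hankel}
Let $\gamma\geq\gamma_0$ and $\beta=B(\gamma)$, and let $z_0$ be the first positive zero of $F$. Then $H_1$, $H_2$ and $H_3$ are positive on $]0,z_0[$.
\end{lemma}

\section{Proofs}
\label{appB}

The proofs are given in their logical order; Lemma \ref{hankel} relies on Theorem \ref{thm2}.

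\begin{proof}[Proof of Lemma \ref{firstzero}]
(a) In $\Omega$ one has $2\gamma-\beta-1\geq3(2\alpha-\beta)>0$ and $\gamma+1-2\beta\geq3(\alpha+\frac12-\beta)>0$. Hence $E(0)=-\mu<0$. Differentiating $E$ and eliminating $\theta^3F$ by $LF=0$ gives
\begin{equation*}
\theta(z^{2\lambda}E)=z^{2\lambda}(\tau z-2\lambda\mu)F^2,\qquad \tau=\tfrac23\big(\beta+\gamma-3\alpha-\tfrac12\big)\geq0 .
\end{equation*}
If $\tau=\lambda=0$, then $E\equiv-\mu$. Otherwise $z^{2\lambda}E$ is negative near $0$, strictly decreasing on $]0,z^*[$ and strictly increasing on $]z^*,+\infty[$, for some $z^*\in[0,+\infty]$. In both cases, $E(x)\leq0$ implies $E<0$ on $]0,x[$. At any positive zero $x$ of $F$ one has $E(x)=-(\theta F(x))^2\leq0$, so $E<0$ on $]0,x[$. Since $E$ vanishes at a double zero, no zero can follow a double one.

(b) For an entire function $y$, put $V=z^\lambda F\,\theta(y/F)$ on $]0,\xi[$. Then
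\begin{equation}
\label{factor}
z^\lambda Ly=\theta^2V+\Big(\lambda+\frac{\theta F}F\Big)\theta V+\frac{E}{F^2}\,V .
\end{equation}
Indeed, with $f=\theta F/F$, one has $V=z^\lambda(\theta y-fy)$ and $E/F^2=2\theta f+f^2+2\lambda f+z-\mu$. It follows that the coefficients of $\theta^3y$, $\theta^2y$ and $\theta y$ agree on the two sides, and both sides vanish for $y=F$. Since $E<0$, \eqref{factor} yields a maximum principle:
\begin{equation}
\label{maxp}
V\cdot Ly<0\quad\text{at every positive local maximum or negative local minimum of }V.
\end{equation}
Also, $V=O(z^{1+\lambda})$ tends to $0$ at the origin, because $1+\lambda>0$.

Take $y=1$. Then $Ly=\alpha z>0$, and $V=-z^\lambda\theta F/F$ is positive near $0$. If $V$ vanished in $]0,\xi[$, it would have a positive local maximum, contrary to \eqref{maxp}. Hence $F'<0$ on $[0,\xi[$.

(c) Put $w=z^{\lambda/2}F^{1/2}$, $J=J_\nu(\sqrt z)$ and $Z=j_{\nu,1}^2$. On $]0,\xi[$,
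\begin{equation*}
4\theta^2w+(z-\nu^2)w=wE/F^2<0,\qquad 4\theta^2J+(z-\nu^2)J=0 .
\end{equation*}
Thus $J\theta w-w\theta J$ decreases on $]0,\min\{\xi,Z\}[$. At the origin it is $O(z^{(\lambda+\nu)/2})$ and tends to $0$, since $\nu>|\lambda|$. It is therefore negative, and $w/J$ decreases on this interval. If $\xi>Z$, or if $\xi=Z$ is a simple zero of $F$, then $w/J\to+\infty$ as $z\uparrow Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The conditions are necessary by Lemma \ref{known}(a). Conversely, assume (i) and (ii), and suppose that $F$ takes a negative value. By Lemma \ref{known}(b) and symmetry, we may assume $(\beta,\gamma)\in\Omega$. The first zero $\xi$ of $F$ is simple, since otherwise it would be the only one and $F$ would not change sign. By Lemma \ref{firstzero}(c), Condition (iii$'$) fails. By Lemma \ref{firstzero}(b), $F'<0$ on $[0,\xi]$. As $F$ tends to $0$ at infinity by Lemma \ref{known}(c), $F'$ has a first zero $z_1>\xi$, and $F(z_1)<0$. So (iii) fails as well.

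If $G_d$ is positive semidefinite, it is continuous because it is so at the origin, and Bochner's theorem and \eqref{spectral} give $F\geq0$. Conversely, if $F\geq0$, then (ii) gives $c\geq2\alpha+\frac12-\frac d2>1$, so $G_d$ is continuous. Moreover $\widetilde G_d$ is nonnegative, and integrable by Lemma \ref{known}(c). Fourier inversion shows that $G_d$ is a covariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $\gamma\geq\gamma_0$, define $B(\gamma)=\inf\{\beta:(\beta,\gamma)\in\mathcal{Q}_\alpha\}$. By Lemma \ref{known} and the continuity of $F$ in $\beta$, the infimum is attained, $B(\gamma)>\alpha$, and
\begin{equation}
\label{squeeze}
3\alpha+\tfrac12-\gamma\leq B(\gamma)\leq\beta_0 .
\end{equation}
In particular $B(\gamma_0)=\beta_0$. Furthermore, $F>0$ when $\beta>B(\gamma)$. Together with Lemma \ref{known}(a,b), this gives the stated description of $\mathcal{Q}_\alpha$ and of the cases of strict positivity.

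\emph{The double zero.} Let $\gamma>\gamma_0$ and $\beta=B(\gamma)$. Suppose that $\beta+\gamma=3\alpha+\frac12$. Then $\beta-\alpha<\min\{\alpha,\frac12\}$, and the strict log-convexity of $\Gamma$ gives $\Gamma(\beta-\alpha)\Gamma(\gamma-\alpha)>\sqrt\pi\,\Gamma(\alpha)$. By Lemma \ref{known}(c), with $\sigma=2\alpha$, $F$ would take negative values. This proves the first inequality in \eqref{between}.

Consequently (i) and (ii) hold at $(\beta',\gamma)$ for $\beta'$ slightly less than $\beta$. By (iii$'$), $F(\cdot;\alpha,\beta',\gamma)$ has a zero in an interval that remains bounded as $\beta'\uparrow\beta$. Hence $F$ has a zero. Lemma \ref{known}(b) then forces $\beta<\beta_0$, so $(\beta,\gamma)\in\Omega$. The first zero $z_0$ is double since $F\geq0$. By Lemma \ref{firstzero} it is the only positive zero, and $F'<0$ on $[0,z_0[$. For $\gamma=\gamma_0$, Lemma \ref{known}(b) shows that the first zero $z_0=j_{\alpha-1/2,1}^2$ is also double, with $F'<0$ on $[0,z_0[$.

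\emph{Analyticity.} Fix $\gamma_*\geq\gamma_0$. At $(B(\gamma_*),\gamma_*)$, the point $z_0$ is the first zero of $F'$ and $F''(z_0)>0$. Thus $z_1$ and $m(\beta,\gamma)=F(z_1)$ are defined and analytic near this pair. Differentiating the series of $F$ term by term gives
\begin{equation*}
\partial_\beta F(z)=\int_0^1\big(F(zu)-F(z)\big)\frac{u^{\beta-1}}{1-u}\,\text{d}u,
\end{equation*}
and likewise for $\gamma$. A similar first variation is used by \citet{castillo} for $\gamma=\alpha+1$. At the pair considered, it follows that $\partial_\beta m=I(\beta)>0$ and $\partial_\gamma m=I(\gamma)>0$. By the implicit function theorem, $m\geq0$ is locally equivalent to $\beta\geq\widetilde B(\gamma)$, where $\widetilde B$ is analytic and $m=0$ exactly on its graph.

If $\gamma_*>\gamma_0$, then (i) and (ii) hold near the pair, and Theorem \ref{thm1} gives $B=\widetilde B$ near $\gamma_*$. If $\gamma_*=\gamma_0$, then $B(\gamma)\to\beta_0$ as $\gamma\downarrow\gamma_0$ by \eqref{squeeze}, and $m(B(\gamma),\gamma)=0$, so again $B=\widetilde B$. Hence $B$ and $z_0$ are analytic on $[\gamma_0,+\infty[$ and $B'=-I(\gamma)/I(\beta)$. For $\gamma>\gamma_0$ one has $\beta<\gamma$, so $I(\gamma)<I(\beta)$, which proves \eqref{slope}.

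\emph{The hyperbola.} Let $\gamma>\gamma_0$, $\beta=B(\gamma)$ and $M(s)=\int_0^1F(z_0u)u^{s-1}\text{d}u$. The equation $LF=0$ can be written
\begin{equation*}
(\theta+\beta-1)\big[\theta(\theta+\gamma-1)F+zF\big]=(\beta-\alpha)zF .
\end{equation*}
Multiplying by $z^{\beta-2}$ and integrating over $]0,z_0[$ gives $\theta^2F(z_0)=(\beta-\alpha)z_0M(\beta)$. The same holds with $\gamma$ in place of $\beta$. Both $u^{\gamma-\beta}$ and $(1-u)^{-1}$ increase with $u$, so Chebyshev's integral inequality for the weight $F(z_0u)u^{\beta-1}$ yields
\begin{equation*}
-B'(\gamma)=\frac{I(\gamma)}{I(\beta)}>\frac{M(\gamma)}{M(\beta)}=\frac{\beta-\alpha}{\gamma-\alpha}.
\end{equation*}
Therefore $(B(\gamma)-\alpha)(\gamma-\alpha)$ is strictly decreasing. Its value at $\gamma_0$ is $\frac\alpha2$, which completes the proof of \eqref{between}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{signs}]
Let $V=z^\lambda F\,\theta(y/F)$, which has the sign of $(y/F)'$. Near $0$, $y-y(0)F\sim Cz^k$ for some $k\geq1$ and $C\neq0$. Then $(y/F)'\sim Ckz^{k-1}$ and $Ly\sim Ck(k+\beta-1)(k+\gamma-1)z^k$, so $V\cdot Ly>0$ near $0$.

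Near $\zeta$, $y\sim C_1(z-\zeta)^r$ with $r\geq3$, and $F\sim C_2(z-\zeta)^s$ with $C_2>0$ and $s\in\{0,2\}$. Then
\begin{equation*}
(y/F)'\sim\frac{C_1}{C_2}(r-s)(z-\zeta)^{r-s-1},\qquad Ly\sim C_1\zeta^3r(r-1)(r-2)(z-\zeta)^{r-3}.
\end{equation*}
The two exponents have the same parity, so $V\cdot Ly>0$ near $\zeta$. Also $V\to0$ at $\zeta$.

The sign changes of $V$ divide $]0,\zeta[$ into $N+1$ intervals, at both ends of which $V$ tends to $0$. By \eqref{maxp}, each of them contains a point where $V\cdot Ly<0$. Adding a point close to $0$ and a point close to $\zeta$, one obtains $N+3$ points at which the signs of $Ly$ alternate.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rolle}]
Write $y=c_0u_0+\cdots+c_ku_k$ with $c_k\neq0$. As $y$ has a zero, $1\leq k\leq n$. For $j<k$, let $y_j=W(u_0,\ldots,u_{j-1},y)/W_j$, where $W$ denotes the Wronskian. Jacobi's identity gives $y_j'=W_{j-1}W(u_0,\ldots,u_j,y)/W_j^2$, with $W_{-1}=1$. Thus $y_j'$ and $y_{j+1}$ differ by a nonvanishing factor for $j<k-1$, and $y_{k-1}'=c_kW_{k-2}W_k/W_{k-1}^2$. In particular, $y_{k-1}$ is strictly monotone. If $y$ had $k+1$ zeros, not all equal, then $k-1$ applications of Rolle's theorem would give two distinct zeros of $y_{k-1}$.
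\end{proof}

\begin{proof}[Proof of Lemma \ref{hankel}]
We already know that $H_1=-\theta F>0$ on $]0,z_0[$. Let $S$ be the set of $\gamma\geq\gamma_0$ such that $H_2$ and $H_3$ are positive on $]0,z_0]$. We show that $S$ is open and closed in $[\gamma_0,+\infty[$ and contains $\gamma_0$.

\emph{Endpoints and openness.} Write $F=\sum\phi_kz^k$. The Cauchy--Binet formula gives
\begin{equation*}
\det\big[\theta^{i+j+1}F\big]_{i,j=0}^{n-1}=\sum_{1\leq k_1<\cdots<k_n}\ \prod_ik_i\phi_{k_i}z^{k_i}\prod_{i<j}(k_j-k_i)^2 .
\end{equation*}
Since $\phi_k$ has the sign $(-1)^k$, the function $z^{-n(n+1)/2}H_n$ is entire and positive at $0$.

Next, let $f_k=\theta^kF(z_0)$, so that $f_0=f_1=0<f_2$ and $H_2(z_0)=f_2^2$. Applying $\theta^k$ to $LF=0$ shows that $f_{k+3}+3\lambda f_{k+2}+(z_0+2\lambda^2-\mu)f_{k+1}$ is zero for $k=0,1$ and equals $-(\alpha+2)z_0f_2$ for $k=2$. A column operation then gives $H_3(z_0)=(\alpha+2)z_0f_2^3$.

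Thus, for $n=2,3$ and every $\gamma\geq\gamma_0$, the function $u^{-n(n+1)/2}H_n(z_0u)$ is positive at $u=0$ and $u=1$. It is jointly continuous in $(u,\gamma)\in[0,1]\times[\gamma_0,+\infty[$, so $S$ is open.

\emph{The initial point.} For $\gamma=\gamma_0$, Lemma \ref{known}(b) and the product formula for Bessel functions give $H_1=Cz\prod_i(1-z/x_i)$. Here $C>0$, and the $x_i$ are the squared positive zeros of $J_{\alpha-1/2}$ and $J_{\alpha+1/2}$, the smallest being $z_0$. On $]0,z_0[$, put
\begin{equation*}
g=-\theta^2\log H_1=\sum_ig_i,\qquad g_i=\frac{z/x_i}{(1-z/x_i)^2}>0 .
\end{equation*}
Expanding the determinants gives $H_2=H_1^2\,g>0$ and $H_3=H_1^3\big(2g^3-g\,\theta^2g+(\theta g)^2\big)$. Since $\theta g_i=g_i\sqrt{1+4g_i}$ and $\theta^2g_i=g_i+6g_i^2$,
\begin{align*}
g\,\theta^2g-(\theta g)^2&=\sum_{i,j}g_ig_j\Big(1+3g_i+3g_j-\sqrt{(1+4g_i)(1+4g_j)}\Big)\\
&<2\sum_ig_i^3+6\sum_{i\neq j}g_i^2g_j\leq2g^3 .
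\end{align*}
Hence $H_3>0$ and $\gamma_0\in S$.

\emph{Closedness.} Let $\gamma>\gamma_0$ be a limit point of $S$, so that $H_2,H_3\geq0$ on $]0,z_0[$. We prove that $H_n>0$ there, first for $n=2$ and then for $n=3$. In each case $H_1,\ldots,H_{n-1}$ are already known to be positive. Let
\begin{equation*}
\mathcal{E}_n=\operatorname{span}\{1,F,\theta F,\ldots,\theta^{n-1}F\}.
\end{equation*}
In the variable $\log z$, the successive Wronskians of this basis are $1,\pm H_1,\ldots,\pm H_n$, so Lemma \ref{rolle} applies to $\mathcal{E}_n$ on $]0,z_0[$.

The operator $z^{-1}L$ maps $\mathcal{E}_n$ into itself. To see this, put $F_k=F(\cdot;\alpha+k,\beta,\gamma)$. The relation $(\theta+\alpha+k)F_k=(\alpha+k)F_{k+1}$ shows that $\mathcal{E}_n$ is spanned by $1,F_0,\ldots,F_{n-1}$, and one has $z^{-1}L1=\alpha$ and $z^{-1}LF_k=-kF_k$.

Suppose that $H_n(\zeta)=0$ for some $\zeta\in\,]0,z_0[$. This zero has order at least $2$, since $H_n\geq0$. As $H_{n-1}(\zeta)\neq0$, one can subtract from $\theta^{n-1}F$ an element of $\mathcal{E}_{n-1}$ so that the difference $y\not\equiv0$ vanishes at $\zeta$ to some order $r\geq n$. Up to sign, $H_n$ is the Wronskian of $1,F,\ldots,\theta^{n-2}F,y$, which vanishes at $\zeta$ to order exactly $r-n$. Hence $r\geq n+2$.

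By Lemma \ref{signs}, $z^{-1}Ly$ changes sign at least twice on $]0,\zeta[$. It also has a zero of order $r-3\geq n-1$ at $\zeta$. This nonzero element of $\mathcal{E}_n$ thus has at least $n+1$ zeros in $]0,z_0[$, not all equal, contrary to Lemma \ref{rolle}. So $\gamma\in S$, and $S=[\gamma_0,+\infty[$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\Phi(u,\gamma)=F(z_0(\gamma)u;\alpha,B(\gamma),\gamma)$, which has a double zero at $u=1$ for every $\gamma$. Fix $\gamma>\gamma_0$, put $\beta=B(\gamma)$, and define the entire function $\Psi$ by $\Psi(z_0u)=\partial_\gamma\Phi(u,\gamma)$. Then $\Psi(z_0)=\Psi'(z_0)=0$. The main step is to show that $\Psi/F$ decreases on $]0,z_0[$.

Differentiate with respect to $\gamma$ the differential equation of $\Phi$, which is $LF=0$ with $z=z_0(\gamma)u$. With $\eta=z_0'/z_0$, this gives
\begin{equation}
\label{variation}
L\Psi=-\theta\big[B'(\theta+\gamma-1)+(\theta+\beta-1)\big]F-\eta\,z(\theta+\alpha)F .
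\end{equation}
By \eqref{slope}, $L\Psi(z_0)=-(1+B')\,\theta^2F(z_0)<0$. In particular, $\Psi$ is not a multiple of $F$.

Since $z(\theta+\alpha)F=-\theta(\theta+\beta-1)(\theta+\gamma-1)F$, the right-hand side of \eqref{variation} is a linear combination of $\theta F$, $\theta^2F$ and $\theta^3F$. The successive Wronskians of these functions are $\pm H_1,\pm H_2,\pm H_3$. By Lemmas \ref{rolle} and \ref{hankel}, $L\Psi$ changes sign at most twice on $]0,z_0[$. Now apply Lemma \ref{signs} with $\zeta=z_0$ and $y=\Psi-\frac{\Psi''(z_0)}{F''(z_0)}F$. It shows that $(\Psi/F)'$ does not change sign, and that it is negative near $z_0$. Hence
\begin{equation*}
\chi(u)=\partial_\gamma\log\Phi(u,\gamma)=\frac{\Psi(z_0u)}{F(z_0u)}
\end{equation*}
is a bounded decreasing function on $]0,1[$.

Let $\mathbb{E}_s$ denote the expectation for the probability density proportional to $\Phi(u,\gamma)u^{s-1}/(1-u)$ on $]0,1[$. As $\Phi/(1-u)$ is analytic in $(u,\gamma)$, the integrals in \eqref{slope} can be differentiated under the integral sign, which gives
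\begin{equation*}
\frac{B''}{B'}=\big(\mathbb{E}_\gamma[\chi]-\mathbb{E}_\beta[\chi]\big)+\mathbb{E}_\gamma[\log u]-B'\,\mathbb{E}_\beta[\log u].
\end{equation*}
The first term is nonpositive by Chebyshev's integral inequality, because $\chi$ decreases and $u^{\gamma-\beta}$ increases. The other two terms are negative, because $\log u<0$ and $B'<0$. Therefore $B''>0$.

Finally, by \eqref{slope} and \eqref{between}, $B$ is a decreasing bijection from $[\gamma_0,+\infty[$ onto $]\alpha,\beta_0]$. By Theorem \ref{thm2} and symmetry, $\mathcal{Q}_\alpha=\{(\beta,\gamma):\gamma>\alpha,\ \beta\geq b(\gamma)\}$, where the continuous function $b$ equals $B^{-1}$ on $]\alpha,\beta_0]$, $3\alpha+\frac12-\gamma$ on $[\beta_0,\gamma_0]$, and $B$ on $[\gamma_0,+\infty[$. The three pieces are convex, with slopes at most $-1$, equal to $-1$ and at least $-1$, respectively. Hence $b$ is convex, and so is $\mathcal{Q}_\alpha$.
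\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $\beta=B(\gamma)$ and $\varepsilon=\beta-\alpha$, which tends to $0$ by \eqref{between}. Put $\varphi_\gamma(z)={}_0F_1(;\gamma;-z)=\Gamma(\gamma)z^{(1-\gamma)/2}J_{\gamma-1}(2\sqrt z)$. By Lemma \ref{known}(d),
\begin{equation}
\label{mix}
F(z)=K\int_0^1\varphi_\gamma(tz)\,t^{\alpha-1}(1-t)^{\varepsilon-1}\,\text{d}t,\qquad K=\frac{\Gamma(\alpha+\varepsilon)}{\Gamma(\alpha)\Gamma(\varepsilon)}\sim\varepsilon,
\end{equation}
which is an average for a probability measure.

Since $\varphi_\gamma'=-\varphi_{\gamma+1}/\gamma$, the first minimum of $\varphi_\gamma$ is at $x_\gamma=j_{\gamma,1}^2/4$. Denote its value by $-m_\gamma$. It is the global minimum on $[0,+\infty[$, because $\varphi_\gamma^2+z\varphi_\gamma'^2$ has the nonpositive derivative $(1-2\gamma)\varphi_\gamma'^2$. By \citet[Section 10.21(vii)]{nist},
\begin{equation*}
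j_{\gamma,1}=\gamma+\omega(\gamma/2)^{1/3}+O(\gamma^{-1/3}),\qquad J_{\gamma-1}(j_{\gamma,1})=J_\gamma'(j_{\gamma,1})\sim-(2/\gamma)^{2/3}\Ai'(-\omega).
\end{equation*}
With Stirling's formula, this gives
\begin{equation}
\label{mgamma}
\begin{split}
m_\gamma&\sim\Gamma(\gamma)\,x_\gamma^{(1-\gamma)/2}(2/\gamma)^{2/3}\Ai'(-\omega)\\
&\sim2^{1/6}\sqrt\pi\,\Ai'(-\omega)\,\gamma^{-1/6}(2/\mathrm e)^\gamma\exp\big(-\omega(\gamma/2)^{1/3}\big).
\end{split}
\end{equation}
It therefore suffices to prove that $z_0\sim\gamma^2/4$ and $\varepsilon\,\Gamma(\alpha)(4/\gamma)^\alpha\sim m_\gamma$.

\emph{Lower bound for $\varepsilon$.} The product formula gives $0\leq\varphi_{\gamma+1}(z)\leq\mathrm e^{-z/(\gamma+1)}$ on $[0,x_\gamma]$. Put $N=x_\gamma/(\gamma+1)\sim\gamma/4$. Integrating from $tx_\gamma$ to $x_\gamma$ gives
\begin{equation*}
0\leq\varphi_\gamma(tx_\gamma)+m_\gamma\leq(1+\gamma^{-1})(\mathrm e^{-Nt}-\mathrm e^{-N}),\quad t\in[0,1].
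\end{equation*}
Since $F(x_\gamma)\geq0$, \eqref{mix} implies
\begin{equation}
\label{lower}
m_\gamma\leq K(1+\gamma^{-1})\int_0^1t^{\alpha-1}\frac{\mathrm e^{-Nt}-\mathrm e^{-N}}{1-t}\,\text{d}t\sim\varepsilon\,\Gamma(\alpha)(4/\gamma)^\alpha .
\end{equation}

\emph{Upper bound for $\varepsilon$.} By \eqref{mix} and Lemma \ref{firstzero}(c), $j_{\gamma-1,1}^2/4\leq z_0\leq j_{\nu,1}^2=O(\gamma^2)$. Fix $R>0$ and $\delta\in\,]0,1[$, and split the integral \eqref{mix} for $F(z_0)=0$ at $t=R\gamma/z_0$ and $t=1-\delta$.
\begin{itemize}
\item Since $\varphi_\gamma(\gamma x)\to\mathrm e^{-x}$ uniformly on $[0,R]$, the first part is equivalent to $\varepsilon(\gamma/z_0)^\alpha\int_0^Rx^{\alpha-1}\mathrm e^{-x}\text{d}x$.
\item The second part is at least $-Km_\gamma/(\alpha\delta)$, a quantity negligible with respect to the first part by \eqref{mgamma}.
\item The third part is at least $-D$, where $D=\sup\{-\varphi_\gamma(z):z\geq(1-\delta)z_0\}\in\,]0,m_\gamma]$.
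\end{itemize}
As $R$ is arbitrary,
\begin{equation}
\label{upper}
\varepsilon\,\Gamma(\alpha)(\gamma/z_0)^\alpha\leq(1+o(1))\,D .
\end{equation}
By \eqref{lower} and \eqref{upper}, $m_\gamma/D$ grows at most polynomially in $\gamma$. On the other hand, $|J_{\gamma-1}|\leq1$ gives $D\leq\Gamma(\gamma)((1-\delta)z_0)^{(1-\gamma)/2}$. In view of the first line of \eqref{mgamma}, $((1-\delta)z_0/x_\gamma)^{(\gamma-1)/2}$ also grows at most polynomially. Hence $\limsup z_0/x_\gamma\leq(1-\delta)^{-1}$. As $\delta$ is arbitrary and $z_0\geq j_{\gamma-1,1}^2/4$, it follows that $z_0\sim\gamma^2/4$. Then \eqref{upper} and $D\leq m_\gamma$ give the reverse of \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
We follow \citet{emery}. Each entry is a multiple of a valid kernel, by Lemma \ref{known}(d) and Theorem \ref{thm1}. Let $z=(\pi a\|\boldsymbol u\|)^2$. By \eqref{spectral} and two applications of Lemma \ref{known}(d), the spectral density matrix at $\boldsymbol u$ is a positive multiple of the entrywise product of the matrix in (2) with
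\begin{equation*}
\Big[\int_0^1\!\!\int_0^1F(stz;\alpha,\beta,\gamma)\,s^{\beta-1}t^{\gamma-1}(1-s)^{\beta_{ij}-\beta-1}(1-t)^{\gamma_{ij}-\gamma-1}\,\text{d}s\,\text{d}t\Big]_{i,j=1}^p .
\end{equation*}
Here $F\geq0$. By (1) and Schoenberg's theorem, the matrices $[(1-s)^{\beta_{ij}}]$ and $[(1-t)^{\gamma_{ij}}]$ are positive semidefinite. The Schur product theorem shows that the spectral density matrix is positive semidefinite, and Fourier inversion completes the proof.
\end{proof}

\end{document}
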